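\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Hyperplane sections of the diagonal and Chow motives of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a very general complete intersection of dimension at least two, with hyperplane class $h$. We determine the multidegrees for which the cycle $\Delta_*h$ on $X\times X$ is rationally equivalent to a polynomial in the two hyperplane classes. They are $(d)$, $(2,2)$ and, in even dimension, $(2,d)$ and $(2,2,2)$. This settles the Franchetta problem for squares of complete intersections. In every other case, including the Fano and Calabi--Yau ones, $X$ has no multiplicative Chow--K\"unneth decomposition.
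\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $X\subset\PP^{n+r}$ be a smooth complete intersection of dimension $n$ and multidegree $(d_1,\dots,d_r)$, with $2\le d_1\le\dots\le d_r$. Write $h$ for its hyperplane class, $h_1,h_2$ for the two pull-backs of $h$ to $X\times X$, and $\Delta$ for the diagonal embedding. The cycle
$$\eta_X:=\Delta_*h-\frac1{\deg X}\sum_{j=1}^n h_1^jh_2^{n+1-j}\ \in\ \CH^{n+1}(X\times X)_\Q$$
is homologically trivial. As a correspondence, it is multiplication by $h$ on the primitive part of the Chow motive of $X$.

A family has the \emph{Franchetta property} if every cycle on the total space which is homologically trivial on the fibres is also rationally trivial on the fibres \cite{FLV2}. For the relative square of the universal complete intersection, this property amounts to the vanishing of $\eta_X$. The problem of deciding when it holds goes back to the case of canonical curves, where $\eta_X$ is a multiple of the Faber--Pandharipande cycle.

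\begin{thm}[Green, Griffiths \cite{GG}; see also \cite{Yin}]
On a very general curve of genus $g\ge4$, the cycle $K\times K-(2g-2)\Delta_*K$ is not torsion. In particular $\eta_X\ne0$ for very general curves of multidegree $(2,3)$ or $(2,2,2)$.
\end{thm}

Hypersurfaces behave in the opposite way.

\begin{thm}[Voisin {\cite[Lemma 3.3]{V}}; see also {\cite[\S2]{Fu}}]\label{hyp}
For every smooth hypersurface, $\eta_X=0$.
\end{thm}

The problem is also tied to the small diagonal $\delta_X\subset X^3$. Following Shen and Vial \cite{SV}, a Chow--K\"unneth decomposition $\Delta_X=\sum\pi^k$ is called \emph{multiplicative} if
$$\pi^k\circ\delta_X\circ(\pi^i\otimes\pi^j)=0\qquad\text{for }k\ne i+j.$$
Such decompositions exist for K3 surfaces \cite{BV}, for cubic hypersurfaces \cite{Diaz,FLV1}, and in the following cases of higher codimension.

\begin{thm}[Laterveer \cite{L22,L23,L222}]\label{Lat}
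A smooth complete intersection has a multiplicative Chow--K\"unneth decomposition if it has multidegree $(2,2)$ and odd dimension, or multidegree $(2,3)$ or $(2,2,2)$ and even dimension.
\end{thm}

Fu, Laterveer and Vial \cite{FLV1} raised the problem of finding the varieties with ample or anti-ample canonical class that admit such a decomposition. Laterveer asked whether all Fano threefolds of Picard number one do \cite{Lmore}. For general Calabi--Yau complete intersections, Fu \cite{Fu} proved that $h\cdot\CH_1(X)_\Q=\Q h^n$, so that $\eta_X$ acts as zero on $1$-cycles. Mboro \cite{Mb} has studied the action of $h$ on homologically trivial cycles of other complete intersections, and Xu \cite{Xu} the defect of multiplicativity in the Fano and Calabi--Yau cases.

In very large degree, Nori's connectivity theorem \cite{No} leads one to expect $\eta_X\ne0$. To our knowledge, this was not known for any Fano or Calabi--Yau complete intersection. We give the answer in all degrees. Call the type $(n;d_1,\dots,d_r)$ \emph{special} if
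\begin{center}
$r=1$, \quad or the multidegree is $(2,2)$, \quad or $n$ is even and the multidegree is $(2,d)$ or $(2,2,2)$.
\end{center}

\begin{thm}[= Theorem \ref{main1}]\label{thmA}
For complete intersections of a given type, with $n\ge2$, the following are equivalent:
\begin{enumerate}
\item[(i)] the type is special;
\item[(ii)] $\eta_X=0$ for every smooth $X$;
\item[(iii)] $\eta_X=0$ for very general $X$;
\item[(iv)] the relative square of the universal smooth family has the Franchetta property.
\end{enumerate}
\end{thm}

\begin{thm}[= Theorem \ref{main2}]\label{thmB}
Assume that $n\ge2$ and that the type is not special.
\begin{enumerate}
\item[(i)] A very general $X$ has no multiplicative Chow--K\"unneth decomposition.
\item[(ii)] Let $\pi$ be the universal smooth family, restricted to any non-empty Zariski open subset of its base. Then no decomposition $R\pi_*\Q\simeq\bigoplus_kR^k\pi_*\Q[-k]$ is compatible with cup-product.
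\end{enumerate}
\end{thm}

Part (i) applies to the Fano threefolds $(2,3)$ and $(2,2,2)$, so Laterveer's question has a negative answer. It also applies to the Calabi--Yau threefolds $(2,4)$, $(3,3)$, $(2,2,3)$ and $(2,2,2,2)$. For very general complete intersections, it shows that the list in Theorem \ref{Lat} is complete when $r\ge3$, and when $r=2$ and $n$ is odd. Our method does not decide the existence of multiplicative decompositions for hypersurfaces, or for the even-dimensional types $(2,d)$ with $d\ge4$. Part (ii) contrasts with Voisin's theorem for families of K3 surfaces \cite{V}.

The proof that $\eta_X\neq0$ has three steps.
\begin{itemize}
\item We spread out $\eta_X$ over a parameter space that includes singular varieties. Its class is non-zero there, as one sees by removing the diagonal.
\item If $\eta_X$ vanished on the very general fibre, this class would be supported over a divisor. A study of the singular fibres shows that it would come from endomorphisms of the primitive cohomology along that divisor.
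\item We show that these endomorphisms are scalars, and that scalars contribute nothing.
\end{itemize}

The paper has two parts. The first is algebraic and treats endomorphisms along a divisor of smooth fibres. The second treats the singular fibres, proves the non-vanishing, and draws the consequences.

We work over $\C$, and $n\ge2$ from now on. Chow groups have rational coefficients, and so does cohomology unless Hodge components are taken. ``Very general'' may be taken to mean that the coefficients of the equations are algebraically independent over $\Q$.

\section{Hodge endomorphisms along a divisor}

Let $X$ be smooth, with equations $f_1,\dots,f_r$ in the variables $x_1,\dots,x_N$, where $N=n+r+1$. Put
$$s:=\sum_i(d_i-1),\qquad \sigma:=\sum_id_i-N=s-n-1 .$$
In this section we assume that $r\ge2$, and that either $s\ge4$, or $s=3$ and $n$ is odd. This holds for every non-special type. Note that $s\ge\max(3,d_r)$. We also make the following

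\medskip
\noindent\textbf{Genericity Assumption $(*)$:} For every $e$, the equations of degree at most $e$ define a smooth complete intersection. In multidegree $(2,2,2)$, moreover, no quadric of the net has corank $\ge3$, and no two distinct quadrics of the net have a common singular point.
\medskip

The last two conditions fail only in codimension at least $4$ and $N-1$ respectively.

Let $S=\C[x_1,\dots,x_N,y_1,\dots,y_r]$. Give $x_k$ weight $1$ and $y_i$ weight $-d_i$, and let $S_{q,w}$ be the part of degree $q$ in $y$ and of weight $w$. The space of equations is $T:=S_{1,0}=\bigoplus y_i\C[x]_{d_i}$. Let $J$ be the ideal generated by all partial derivatives of $F=\sum y_if_i$, and let $R=S/J$. We use the following standard facts \cite{Te,Ko,AS}:
\begin{itemize}
\item $H^{n-q,q}_\prim(X)\simeq R_{q,\sigma}$, and there is an isomorphism $\tau:R_{n,2\sigma}\to\C$;
\item up to non-zero constants depending on $q$, the intersection form is $\tau(ab)$, and the infinitesimal variation of Hodge structure in the direction $v\in T$ is multiplication by $v$.
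\end{itemize}
Fix a graded endomorphism $\phi$ of $H:=\bigoplus_qR_{q,\sigma}$ which is self-adjoint for $\tau$. Put
$$\beta(a,b):=\tau(\phi(a)b)=\beta(b,a)\qquad(a\in S_{q,\sigma},\ b\in S_{n-q,\sigma}).$$

We write $|m|$ for the degree in $x$ of a monomial $m$. If $m=y^Ax^\alpha\in S_{q,2\sigma}$, then
\begin{equation}\label{deg}
|m|=\sum_iA_i(d_i-2)+2(s-1)-2(n-q).
\end{equation}

\subsection{Two lemmas on the Jacobian ring}

The first lemma is a variant of the symmetrizer lemma of Donagi and Green \cite{DG}.

\begin{lemma}\label{sym}
If $\phi$ commutes with every $v\in T$, then $\phi$ is a scalar.
\end{lemma}

\begin{proof}
We have $\beta(va,b)=\beta(a,vb)$. We first show that $\beta(a,b)$ depends only on $ab$. Fix a monomial $m=y^Ax^\alpha\in S_{n,2\sigma}$, and let $e$ be the largest $d_i$ with $A_i>0$. By (\ref{deg}), $|m|\ge e+2s-4\ge2e-1$. Consider the divisors $a$ of $m$ of weight $\sigma$. A \emph{move} multiplies or divides $a$ by a monomial of $T$. Moves preserve $\beta(a,m/a)$, so it suffices to connect any two divisors by moves.

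If $y_i\mid a$ and $y_j\mid m/a$, then $|a|\ge d_i$ or $|m/a|\ge d_j$. So we can either remove $y_i$ or add $y_j$. If reaching the $y$-part of the target requires only additions, or only removals, these are possible, because the target has $x$-degree between $0$ and $|m|$. We can therefore reach the $y$-part of the target.

Some move is available at every $a$. We have just seen this when both $a$ and $m/a$ involve $y$. If one of them does not, then $\sigma\ge0$ and the other has $x$-degree $\sigma+\sum A_id_i\ge e$. By making a move and undoing it with a different monomial, we can exchange any $x$-variable of $a$ with any $x$-variable of $m/a$. This proves connectedness. Hence $\beta(a,b)=\tau'(ab)$ for a linear form $\tau'$ on $S_{n,2\sigma}$.

Next we show that $\tau'$ vanishes on $J$. Let $g$ be a partial derivative of $F$, of weight $w$, and let $m=y^Ax^\alpha$ satisfy $gm\in S_{n,2\sigma}$. Either $w=d_k$ and $\sum A_i=n$, or $w=-1$ and $\sum A_i=n-1$. Define $e$ as before. Using $s\ge\max(3,d_r)$, one finds in both cases
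$$|m|\ge e-1,\qquad \sigma+\sum A_id_i\ge\max(0,w).$$
The second inequality gives $\sigma\le|m|$. Adding the $d_i$ one at a time takes us from $\sigma$ to $\sigma+\sum A_id_i\geq 0$ in steps of size at most $|m|+1$, so we meet the interval $[0,|m|]$. Thus $m$ has a divisor $b$ of weight $\sigma$, and $\tau'(gm)=\beta(gm/b,b)=0$.

It follows that $\tau'$ is a multiple of $\tau$, so $\phi$ is a scalar.
\end{proof}

The second lemma is Green's \cite{Gr}, applied to a sum of line bundles.

\begin{lemma}\label{green}
Let $W\subset T$ be a subspace of codimension $c$ containing $J_{1,0}$. Then $W\cdot\C[x]_k=S_{1,k}$ for $k\ge c$. In particular, $W\cdot T=S_{2,0}$ if $c\le2$.
\end{lemma}

\begin{proof}
The space $J_{1,0}$ generates the bundle $E=\bigoplus\cO(d_i)$. Indeed, suppose that it vanishes at $(x,y)$ with $x\ne0$ and $y\ne0$, and let $e=\max\{d_i:y_i\ne0\}$. Then the equations of degree at most $e$ vanish at $x$, and $\sum y_i\,df_i=0$ there. This contradicts $(*)$.

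Choose a flag $W=W_c\subset\dots\subset W_0=T$, and let $M_i=\ker(W_i\otimes\cO\to E)$. The bundle $M_0$ is $1$-regular, so $\bigwedge^pM_0$ is $p$-regular. The sequences
$$\textstyle 0\to\bigwedge^{p+1}M_{i+1}\to\bigwedge^{p+1}M_i\to\bigwedge^pM_{i+1}\to0$$
show, by induction on $i$ and descending induction on $p$, that $\bigwedge^pM_i$ is $(p+i)$-regular. Hence $H^1(M_c(k))=0$ for $k\ge c$.
\end{proof}

\subsection{Endomorphisms commuting with a hyperplane}

Suppose now that $W:=\{v\in T:[\phi,v]=0\}$ is a hyperplane, with equation $\lambda$. It contains $J_{1,0}$. We can write
\begin{equation}\label{basic}
\beta(va,b)-\beta(a,vb)=\lambda(v)\,\psi(a,b)\qquad(v\in T,\ a\in S_{q,\sigma},\ b\in S_{n-1-q,\sigma}).
\end{equation}
The form $\psi$ is non-zero and alternating, and it vanishes when either argument lies in $J$. In this subsection and the next we reach a contradiction by proving that $\psi=0$.

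\begin{lemma}\label{small}
Let $a,b$ be monomials with $\psi(a,b)\ne0$, and suppose that $y_i\mid a$. Then either $|a|<d_i$, or $|a|=d_i$ and $|b|=0$.
\end{lemma}

\begin{proof}
Let $a',b'$ have weight $\sigma$ and total $y$-degree $n-2$. Define a linear form on $S_{2,0}$ by $\mu(u)=\beta(ua',b')-\beta(a',ub')$. By (\ref{basic}),
$$\mu(v_1v_2)=\lambda(v_1)\psi(v_2a',b')+\lambda(v_2)\psi(a',v_1b').$$
This vanishes for all $v_2$ when $\lambda(v_1)=\psi(a',v_1b')=0$. These two equations define a subspace of codimension at most $2$ containing $J_{1,0}$. So $\mu=0$ by Lemma \ref{green}. Consequently
$$\psi(va',b')=-\psi(a',vb')\ \text{ for }v\in T,\qquad\text{and both sides vanish for }v\in W.$$
By Lemma \ref{green} again, a monomial of weight $\sigma$ which is divisible by $y_i$ and has $x$-degree greater than $d_i$ lies in $WS$. It is therefore in the kernel of $\psi$. This excludes $|a|>d_i$. If $|a|=d_i$ and $|b|>0$, write $a=va'$ with $v\in y_i\C[x]_{d_i}$. Then $\psi(a,b)=-\psi(a',vb)=0$.
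\end{proof}

\begin{prop}\label{high}
If $s\ge4$, or if the multidegree is $(2,3)$ and $n\ge5$, then $\psi=0$.
\end{prop}

\begin{proof}
Let $a,b$ be monomials with $\psi(a,b)\ne0$, and let $y^A$ be the $y$-part of $ab$. By (\ref{deg}),
$$|a|+|b|=\sum A_i(d_i-2)+2s-4 .$$

Let $s\ge4$. Then $|a|+|b|>d_i$ whenever $A_i>0$. So Lemma \ref{small} gives $|a|<d_i$ if $y_i\mid a$, and $|b|<d_j$ if $y_j\mid b$. If both monomials involve $y$, this contradicts $|a|+|b|\ge d_i+d_j$. If, say, $a$ does not involve $y$, then $\sigma\ge0$ and $|b|=\sigma+\sum A_id_i$. This is again a contradiction, since $\sum A_i=n-1\ge1$.

Let the multidegree be $(2,3)$. As the quadric is smooth, each $y_1x_k$ is congruent modulo $J$ to an element of $y_2\C[x]_2$. We may therefore assume that neither $a$ nor $b$ is divisible by any $y_1x_k$. Since $\sigma=2-n$ is odd, both are then divisible by $y_2$. Hence $|a|+|b|=A_2+2\ge4$, and Lemma \ref{small} forces $|a|=|b|=2$ and $A_2=2$. So $a\in y_2\C[x]_2$, which means $\sigma=-1$ and $n=3$.
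\end{proof}

\subsection{The cases of Hodge level one}

There remain the threefolds $(2,3)$ and the odd-dimensional intersections of three quadrics. Write $n=2q+1$. In both cases $S_{k,\sigma}=0$ for $k<q$, so $\psi$ is an alternating form on $S_{q,\sigma}$.

Let $V$ be the space of linear forms in $x$, or the space of linear forms in $y$. For $a_0,b_0$ with $a_0V,\,b_0V\subset S_{q,\sigma}$, define $\omega\in\bigwedge^2V^*$ by
$$\omega(\ell,\ell')=\psi(a_0\ell,b_0\ell')-\psi(a_0\ell',b_0\ell).$$

\begin{lemma}\label{exch}
Let $L\subset V^*$ be spanned by forms $\ell\mapsto\lambda(v_0\ell)$, where $v_0V\subset T$. If $\dim L\ge3$, then $\omega=0$. If $\dim L=2$, then $\omega\in\bigwedge^2L$.
\end{lemma}

\begin{proof}
Take $(v,a,b)=(v_0\ell_1,a_0\ell_2,b_0\ell_3)$ in (\ref{basic}) and antisymmetrize in $\ell_1,\ell_2,\ell_3$. Each term on the left is symmetric in two of these. So $\xi\wedge\omega=0$ for all $\xi\in L$.
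\end{proof}

\begin{prop}\label{23}
For threefolds of multidegree $(2,3)$, we have $\psi=0$.
\end{prop}

\begin{proof}
Eliminate $y_1$ modulo $J$ as above, and omit the powers of $y_2$ from the notation. Then $\lambda$ is a non-zero form on cubics, $\psi$ is a form on quadrics, and $\beta$ pairs quintics with quadrics. The cubics in $J$ include $f_2$, the multiples of $f_1$, and the $2\times2$ minors of the Jacobian matrix. So they form a space $J_3$ without base points.

Let $V=\C[x]_1$, and let $I$ and $L$ be the kernel and image of the map $\C[x]_2\to V^*$ defined by $\lambda$. If $\dim L\ge3$, then $\psi(\ell_1\ell_2,\ell_3\ell_4)$ is symmetric in all four forms by Lemma \ref{exch}. Being alternating, $\psi$ is zero.

If $\dim L\le2$, then $\lambda$ is a binary cubic, and $I$ is the space of quadrics vanishing on a scheme of length at most $2$. Some element of $J_3$ is invertible on this scheme, so
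$$\C[x]_4=I\cdot\C[x]_2+J_3\cdot V.$$
For $g\in I$, (\ref{basic}) gives $\beta(g\ell_1\ell_2\ell_3,\ell_4\ell_5)=\beta(g\ell_1\ell_4\ell_5,\ell_2\ell_3)$. This expression is thus symmetric in all five forms. For $g\in J_3$ we have $\beta(g\ell_1\ell_2,\cdot)=0$. Hence $\beta(u\ell,\ell'\ell'')=\beta(u\ell',\ell\ell'')$ for every quartic $u$. So $\beta$ depends only on the product of its arguments, and $\psi=0$.
\end{proof}

\begin{prop}\label{222}
In multidegree $(2,2,2)$, with $n$ odd, we have $\psi=0$.
\end{prop}

\begin{proof}
Here $S_{q,\sigma}=\C[y]_q\otimes\C[x]_1$. Let $Q_i$ be the symmetric matrix of $f_i$, and put $\Lambda_i=(\lambda(y_ix_kx_l))_{k,l}$. Since $\lambda$ vanishes on $J_{1,0}$,
\begin{equation}\label{mat}
\sum_iQ_i\Lambda_i=0,\qquad \tr(Q_j\Lambda_i)=0\ \text{ for all }i,j.
\end{equation}
Let $L\subset\C^N$ be the sum of the images of the $\Lambda_i$, and let $\rho$ be the dimension of their span. The subspace in Lemma \ref{exch} is $L$ for linear forms in $x$, and it has dimension $\rho$ for linear forms in $y$. In the first two cases below, $a,b\in\C[y]_q$ and $\ell,\ell'\in\C[x]_1$.

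\smallskip
\emph{Case $\rho=3$.} By Lemma \ref{exch}, $\psi(a\ell,b\ell')$ depends only on $ab$, $\ell$ and $\ell'$. It is therefore alternating in $\ell,\ell'$, and it vanishes if $\dim L\ge3$. Otherwise $\dim L=2$ and the $\Lambda_i$ span $\Sym^2L$. Then $\PP(L)\subset X$ by (\ref{mat}), and
$$\psi(a\ell,b\ell')=\chi(ab)\,\epsilon(\ell,\ell'),$$
where $\chi$ is linear and $\epsilon$ generates $\bigwedge^2L$. As $\psi$ vanishes on $J$, the matrix $\sum_i\chi(y_im)Q_i$ annihilates $L$ for every $m\in\C[y]_{2q-1}$. Since $X$ is smooth along $\PP(L)$, this forces $\chi=0$.

\smallskip
\emph{Case $\rho=2$.} Change the basis of the net so that $\Lambda_3=0$. If $\dim L=2$, we may take $(\Lambda_1,\Lambda_2)$ to be $(z_1^2,z_2^2)$ or $(z_1z_2,z_1^2)$, for a basis $z_1,z_2$ of $L$. In both cases (\ref{mat}) gives $Q_1z_1=0$ and $[z_1]\in X$, contradicting smoothness. So $\dim L\ge3$. Then $\psi(a\ell,b\ell')$ is symmetric in $\ell,\ell'$, and hence alternating in $a,b$.

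By Lemma \ref{exch}, a factor $y_3$ of one argument can be exchanged with any $y$-variable of the other. So for monomials with $y_3\mid ab$, the value $\psi(a\ell,b\ell')$ is also symmetric in $a,b$, and it vanishes. The other values form symmetric matrices
$$\psi_{ij}=\big(\psi(y_1^{q-i}y_2^ix_k,\ y_1^{q-j}y_2^jx_l)\big)_{k,l}=-\psi_{ji}.$$
The vanishing of $\psi$ on $J$ gives
$$Q_1\psi_{ij}+Q_2\psi_{i+1,j}=0\quad(i<q),\qquad Q_1\psi_{ij}+Q_2\psi_{i,j+1}=0\quad(j<q).$$
Thus both $Q_1$ and $Q_2$ annihilate $\psi_{i+1,j}-\psi_{i,j+1}$, for $i,j<q$. By $(*)$ this difference is zero. Hence $\psi_{ij}=\psi_{ji}$, and $\psi=0$.

\smallskip
\emph{Case $\rho=1$.} We may assume $\Lambda_2=\Lambda_3=0$, so that $Q_1\Lambda_1=0$. The rank of $\Lambda_1$ is at most $2$ by $(*)$. It is not $1$, since $X$ is smooth. Choose coordinates in which $\lambda$ is the coefficient of $y_1x_1x_2$. The restrictions of $f_2,f_3$ to $L$ have no term $x_1x_2$ and no common zero on $\PP(L)$. We may therefore assume $f_2|_L=x_1^2$ and $f_3|_L=x_2^2$.

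Let $m\in S_{n,2\sigma}$ be a monomial. It has $2q+1$ factors in $y$ and four in $x$. Join two of its divisors $b,b'\in S_{q,\sigma}$ if $m=vbb'$ with $v\ne y_1x_1x_2$. By (\ref{basic}), $\beta(m/b,b)$ is constant on the components of this graph. We claim that the graph is connected unless $m=y_1^nx_1^2x_2^2$.

The disjointness graph on the $q$-subsets of a $(2q+1)$-set is connected and contains an odd cycle. So the $y$-part of a divisor can be changed at will along walks of either parity. Two distinct variables $x_k,x_l$ dividing $m$ can be the $x$-parts of joined divisors, with no condition on the remaining $y$-factor, unless the $x$-part of $m$ is $x_kx_lx_1x_2$. In that case one can pass from $x_k$ to $x_l$ through $x_1$ or $x_2$, provided that $\{k,l\}\ne\{1,2\}$. Finally, suppose that the $x$-part is $x_1^2x_2^2$. All divisors with the same $x$-part are connected, and an edge with $v=y_2x_1x_2$ or $y_3x_1x_2$ joins the two classes, unless the $y$-part is $y_1^n$. This proves the claim.

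Write $[m]u$ for the coefficient of $m$ in $u$. By the claim, there are a linear form $\tau'$ on $S_{n,2\sigma}$ and a constant $c$ such that
$$\beta(u,b)=\tau'(ub)+c\cdot[y_1^{q+1}x_1x_2^2]u\cdot[y_1^qx_1]b .$$
We have $\beta(y_1^{q+1}f_i\ell,\,y_1^q\ell')=0$. For $i=2$, expand $f_3$ as a sum of products $\ell\ell'$ to get $\tau'(y_1^nf_2f_3)=0$. For $i=3$, expand $f_2$ to get $\tau'(y_1^nf_2f_3)=-c$. So $c=0$, and $\psi=0$.
\end{proof}

Lemma \ref{sym} and Propositions \ref{high}, \ref{23} and \ref{222} give the main result of this section.

\begin{thm}\label{nodiv}
Under the assumptions of this section, a graded self-adjoint endomorphism of $H$ which commutes with a hyperplane of $T$ is a scalar.
\end{thm}

\section{The hyperplane section of the diagonal}

Until \S\ref{appl} we assume that the type is not special. Put $d=d_r$. Let $B\subset T$ be the open set defined by two conditions:
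\begin{itemize}
\item for each $i<r$, the equations $f_1,\dots,f_i$ define a smooth complete intersection;
\item $f_r$ does not vanish identically on $Y:=\{f_1=\dots=f_{r-1}=0\}$.
\end{itemize}
The universal family $\pi:\cX\to B$ is flat, and $\cX$ is smooth. The fibres $X_f$ may be singular or non-reduced. The variety $Y$ has dimension $n+1$ and is neither a projective space nor an odd-dimensional quadric. Therefore
\begin{equation}\label{Y}
H^{n+1}_\prim(Y)\ne0 .
\end{equation}

Since $B$ is open in an affine space, $\pi_*(h^k)=0$ for $k\ne n$. Hence the morphism $\bigoplus_{i=0}^n\Q[-2i]\to R\pi_*\Q$ given by the classes $h^i$ has a retraction, with components $\frac1{\deg X}\pi_*(h^{n-i}\cdot\,)$. We obtain a splitting
$$R\pi_*\Q=\cP\oplus\bigoplus_{i=0}^n\Q[-2i].$$
Write $\cH^k$ for the cohomology sheaves of $\cP$. They vanish for $k<n$ by the Lefschetz theorem. Over the locus of smooth fibres, $\cP$ is the primitive cohomology placed in degree $n$.

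\subsection{Singular fibres}

Fix $Y$. For $x\in Y$, let $\PP_x\subset|\cO_Y(d)|$ be the system of sections singular at $x$. Let $\tilde Y$ be the blow-up of $Y$ at $x$, with exceptional divisor $E$. Then $\PP_x$ is a base-point-free system of class $dh-2E$ on $\tilde Y$, and it cuts out all quadrics on $E$. Denote its universal divisor by $\tilde\pi:\tilde\cX\to\PP_x$.

By Bertini's theorem, for every $x$ the general member of $\PP_x$ has a node at $x$ and no other singularity. Its vanishing cycle is non-zero, because the vanishing cycles are conjugate and span the primitive cohomology. So $\cH^k=0$ for $k>n$ at a one-nodal fibre.

We use the following consequence of Brylinski's theorem on the Radon transform and of the decomposition theorem (\cite{Br}, \cite[Chapter IV]{KW}). Let $g$ be a morphism from a smooth projective variety to a projective space, small and birational onto its image. Then the direct image of the constant sheaf under the universal family of inverse images of hyperplanes is a sum of shifted constant sheaves and at most one shifted absolutely simple perverse sheaf.

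\begin{lemma}\label{radon}
Let $x\in Y$ be general.
\begin{enumerate}
\item[(i)] On a dense open subset of $\PP_x$, the local system $\Gr^W_n\cH^n$ is absolutely irreducible, and its intersection form is non-degenerate.
\item[(ii)] For $k>n$, the sheaf $R^k\tilde\pi_*\Q$ is constant outside a closed subset of codimension at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d\ge3$, the system $\PP_x$ embeds $\tilde Y$. If $d=2$, then $r\ge3$ and $Y$ is an intersection of $r-1$ quadrics. The system then contains the quadrics in the linear forms vanishing at $x$. Projection from $x$ is injective on $\tilde Y$ away from the lines of $Y$ through $x$. These lines are free, so they form a family of dimension at most $n+1-r$. As $r\ge3$, the morphism defined by $\PP_x$ is small and birational onto its image. So the result quoted above applies in both cases.

Let $X_f$ be a general member, with resolution $\tilde X_f$. The space $H^n(\tilde Y)$ is zero for odd $n$, and is spanned by $h^{n/2}$ and $E^{n/2}$ for even $n$. Its image in $H^n(\tilde X_f)$ is the monodromy invariant part. This image is non-degenerate, and its orthogonal complement is $\Gr_n^W\cH^n_f$. The complement has dimension at least $b_\prim-2>0$, where $b_\prim$ is the primitive Betti number of a smooth fibre. Hence the non-constant simple summand exists, has full support, and has this complement as generic stalk. This proves (i). Part (ii) follows from the support condition for an intersection complex.
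\end{proof}

\begin{prop}\label{supp}
For $j\ge1$, the support of $\cH^{n+j}$ has codimension at least $j+2$ in $B$.
\end{prop}

\begin{proof}
It suffices to work in $|\cO_Y(d)|$ for each fixed $Y$. Suppose that $\cH^{n+j}$ has non-zero stalks along an irreducible locally closed set $Z$ of codimension at most $j+1$. By perversity of vanishing cycles \cite[Chapter 6]{Dim}, $H^k(X_f)$ agrees with the cohomology of a smooth fibre for $k\ge n+\dim\Sing X_f+2$. So $\dim\Sing X_f\ge j-1$ along $Z$.

Let $\Sigma=\{(x,f):f\in\PP_x\}$. It is a projective bundle over $Y$, of dimension $\dim|\cO_Y(d)|-1$. The inverse image of $Z$ has codimension at most one in $\Sigma$. It is not dense in $\Sigma$, nor in the inverse image of a divisor of $Y$, because the general member of each $\PP_x$ is one-nodal. So it has a component of codimension one that dominates $Y$ and $Z$, and $\dim\Sing X_f=j-1$ for general $f\in Z$. For general $x$ we thus find a hypersurface of $\PP_x$ whose general point $f$ satisfies
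$$\cH^{n+j}_f\ne0,\qquad \dim\Sing X_f=j-1 .$$
The quadric $E_f=\tilde X_f\cap E$ has corank at most one, as higher corank occurs in codimension three.

We claim that $H^{n+j}(X_f)\to H^{n+j}(\tilde X_f)$ is injective. Its kernel is the cokernel of $H^{n+j-1}(\tilde X_f)\to H^{n+j-1}(E_f)$. The quadric $E_f$ has dimension $n-1$. Its cohomology in degree $n+j-1$ comes from powers of $E$, unless $j=1$, $n$ is even and the corank is one. In that case $x$ is an isolated singularity of type $A_k$ and of even dimension. Its link is a rational homology sphere of dimension $2n-1$. So $H^{n+1}(X_f)$ already injects into $H^{n+1}(X_f\setminus\{x\})$. This proves the claim.

By Lemma \ref{radon}(ii), the target of $\cH^{n+j}\to R^{n+j}\tilde\pi_*\Q$ is constant near $f$ in $\PP_x$. The source vanishes on a dense open set. So this map is zero at $f$, contradicting the claim.
\end{proof}

\subsection{Non-vanishing over the generic point}

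Let $\cX_2=\cX\times_B\cX$ and $m=\dim B+n-1$. Consider the cycle
$$\zeta:=\Delta_*h-\frac1{\deg X}\sum_{j=0}^{n+1}h_1^jh_2^{n+1-j}\cap[\cX_2]\ \in\ \CH_m(\cX_2).$$
It restricts to $\eta_X$ on the square of each smooth fibre. We regard its Borel--Moore class $[\zeta]$ as a linear form on $H_c^{2m}(\cX_2)=H_c^{2m}(B,R\pi_*\Q\otimes R\pi_*\Q)$.

\begin{lemma}\label{global}
The form $[\zeta]$ is non-zero on the summand $H^{2m}_c(B,\cP\otimes\cP)$.
\end{lemma}

\begin{proof}
For $0\le i\le n$ we have $\pr_{2*}(h_1^i\cdot\zeta)=h^{i+1}-h^{i+1}=0$, and likewise with the factors exchanged. So $[\zeta]$ vanishes on all the other summands, and it suffices to show that $[\zeta]\ne0$.

The complement of the diagonal in $\cX_2$ is smooth. On it, $[\zeta]$ is Poincar\'e dual to a non-zero multiple of $\theta=\sum_{j=0}^{n+1}h_1^jh_2^{n+1-j}$. Restrict further by fixing $f_1,\dots,f_{r-1}$. The resulting space is a vector bundle over $Y^2\setminus\Delta_Y$, with a subbundle of corank $h^0(\cO_Y(d))-2\ge n+2$ removed. Hence $H^{2n+2}(Y^2\setminus\Delta_Y)$ injects into its cohomology.

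If $[\zeta]=0$, it follows that $\theta$ is a multiple of $[\Delta_Y]$ in $H^{2n+2}(Y^2)$. But $\theta$ is non-zero and acts as zero on $H^{n+1}_\prim(Y)$. This contradicts (\ref{Y}).
\end{proof}

\begin{thm}\label{nonvan}
If the type is not special, the class $[\zeta]$ is non-zero over every non-empty Zariski open subset of $B$.
\end{thm}

\begin{proof}
Suppose that $[\zeta]$ vanishes over $B\setminus D$. We may assume that $D$ is a hypersurface. By the localization sequence, $[\zeta]$ is the image of a class $\gamma\in H^{BM}_{2m}(\cX_2|_D)$.

The class $[\zeta]$ is a Hodge class of the lowest possible weight. By strictness, and by semisimplicity of polarizable Hodge structures, we may choose $\gamma$ to come from a Hodge class on a desingularized projective compactification of $\cX_2|_D$. We may also choose it invariant under exchange of the two factors. Over a smooth dense open subset $D^\circ\subset D$, it restricts to a flat family of classes $\gamma_f\in H_{2n}(X_f\times X_f)$. These define morphisms of mixed Hodge structures
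$$\gamma_f:\cH^n_f\otimes\cH^n_f\to\Q(-n),$$
with the same symmetry as the intersection form. We claim that along each component $D_i$ of $D$, the form $\gamma_f$ is a constant multiple $c_i$ of the intersection form.
\begin{itemize}
\item Suppose that the general fibre over $D_i$ is smooth. It satisfies $(*)$. The form $\gamma_f$ defines a self-adjoint endomorphism of the Hodge structure $H^n_\prim(X_f)$, which is flat along $D_i$. This endomorphism commutes with the infinitesimal variation of Hodge structure in the directions of the hyperplane $T_fD_i\subset T$. It is a scalar by Theorem \ref{nodiv}.
\item Otherwise $D_i$ is the discriminant, which is irreducible and swept out by the systems $\PP_x$. Since $\cH^n_f$ has weights at most $n$, the form $\gamma_f$ factors through $\Gr_n^W\cH^n_f$. It is invariant under the monodromy over a general $\PP_x$. The claim follows from Lemma \ref{radon}(i) and Schur's lemma.
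\end{itemize}

Put $\gamma'=\gamma-\sum c_i\,\Delta_*[\cX|_{D_i}]$. By the claim, $\gamma'$ vanishes on $H_c^{2\dim D}(D^\circ,\cH^n\otimes\cH^n)$. This group surjects onto $H_c^{2m}(D,\cP\otimes\cP)$. Indeed, $m=\dim D+n$, and for $(i,j)\ne(0,0)$ Proposition \ref{supp} shows that $\cH^{n+i}\otimes\cH^{n+j}$ is supported in dimension at most $\dim D-\max(i,j)-1$. Therefore
$$H_c^{2\dim D-i-j}(D,\cH^{n+i}\otimes\cH^{n+j})=0 .$$
So $\gamma'$ vanishes on $H^{2m}_c(D,\cP\otimes\cP)$.

Each $D_i$ is a principal divisor on $B$, so the image of $\gamma'$ in $\cX_2$ is still $[\zeta]$. Thus $[\zeta]$ vanishes on $H_c^{2m}(B,\cP\otimes\cP)$, contradicting Lemma \ref{global}.
\end{proof}

\subsection{Applications to Chow groups and Chow motives}\label{appl}

The type is now arbitrary. Let $X$ be very general, and let $K$ be the field generated over $\Q$ by its coefficients. Thus $X$ comes from the generic complete intersection $X_K$. Extension of scalars is injective on rational Chow groups. So if $\eta_X=0$, then $\zeta$ vanishes over a non-empty open set of parameters, and by specialization $\eta$ vanishes on every smooth member.

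The relative square of the universal family, with its diagonal removed, is open in a vector bundle over $(\PP^{n+r})^2\setminus\Delta$. Its diagonal is open in a vector bundle over $\PP^{n+r}$. As in \cite{FLV2}, the localization sequence then shows:
\begin{equation}\label{gen}
\CH^*(X_K\times X_K)\ \text{ is spanned by the classes }h_1^ih_2^j\text{ and }\Delta_*h^k .
\end{equation}
The same holds for the total space of the relative square over $\C$.

\begin{lemma}\label{mck}
Suppose that $r\ge2$. If a very general $X$ has a multiplicative Chow--K\"unneth decomposition, then $\eta_X=0$.
\end{lemma}

\begin{proof}
Given such a decomposition, put $\Theta=\sum_kk\,\pi^k$. It acts as $k$ on $H^k(X)$, and it is a derivation:
\begin{equation}\label{der}
\Theta\circ\delta_X=\delta_X\circ(\Theta\otimes1+1\otimes\Theta).
\end{equation}
Specializing, we may assume that $\Theta$ is defined over $\overline K$. Using $\ell$-adic cohomology, we see that its Galois conjugates have the same two properties. So does their average. We may therefore assume that $\Theta$ is defined over $K$.

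Put $e_i=h_1^{n-i}h_2^i/\deg X$ for $0\le i\le n$, and $p=\Delta_X-\sum e_i$. These are orthogonal projectors. They span $\CH^n(X_K\times X_K)$ by (\ref{gen}), and they are independent in cohomology. Hence
$$\Theta=np+\sum_i2i\,e_i .$$
In particular $\Theta_*h=2h$. Let $M=\Delta_*h$, the correspondence of multiplication by $h$. Inserting $h$ as the first argument in (\ref{der}) gives $\Theta M=2M+M\Theta$. Composing with $p$ on both sides gives $n\,pMp=(n+2)\,pMp$. Since $pMp=\eta_X$, the lemma follows.
\end{proof}

\begin{thm}\label{main1}
The four conditions of Theorem \ref{thmA} are equivalent.
\end{thm}

\begin{proof}
We saw above that (ii) and (iii) are equivalent, and that they make $\zeta$ vanish over an open set. So they imply (i) by Theorem \ref{nonvan}.

Assume (i), and let $X$ be very general. The case $r=1$ is Theorem \ref{hyp}. For the type $(2,d)$ with $n$ even, we use the same computation as in \cite{V,Fu}. The variety $X$ lies in a smooth odd-dimensional quadric, whose diagonal has class $\frac12\sum_{j=0}^{n+1}h_1^jh_2^{n+1-j}$. By the excess intersection formula, this diagonal restricts to $d\,\Delta_*h$ on $X\times X$. So $\eta_X=0$. The remaining special types follow from Theorem \ref{Lat} and Lemma \ref{mck}.

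Clearly (iv) implies (ii). Conversely, assume (ii). By (\ref{gen}), the cycles on $X\times X$ that come from the total space are spanned by $\Delta_X$ and the $h_1^ih_2^j$ with $0\le i,j\le n$. These classes are independent in cohomology unless $X$ is an odd-dimensional quadric. In that case $\Delta_X$ is rationally equivalent to a combination of the others. So (iv) holds.
\end{proof}

\begin{thm}\label{main2}
If the type is not special, a very general $X$ has no multiplicative Chow--K\"unneth decomposition. Moreover, over no non-empty Zariski open set $U$ of smooth fibres does $R\pi_*\Q$ have a decomposition compatible with cup-product.
\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{mck} and Theorem \ref{main1}.

Suppose that a decomposition compatible with cup-product exists over $U$. We may assume that $U\subset B$. Since $R^1\pi_*\Q=0$, the decomposition gives $h=h_0+\pi^*u$, with $h_0\in H^0(U,R^2\pi_*\Q)$ and $u\in H^2(U)$. Multiplicativity gives $h_0^{n+1}=0$. Therefore
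$$0=\pi_*(h^{n+1})=(n+1)\deg X\cdot u,$$
and $h=h_0$.

Multiplication by $h$ thus respects the decomposition, and it annihilates the summand $(R^n\pi_*\Q)_\prim[-n]$. So the retraction defining $\cP$ vanishes on this summand, which must equal $\cP$. Now use the isomorphism
$$H^{2n+2}(\cX_2|_U)\simeq\Hom(R\pi_*\Q,R\pi_*\Q[2]).$$
As $h^{n+1}=0$ in cohomology over $U$, the class $[\zeta]$ corresponds to the projection onto $\cP$ followed by multiplication by $h$. Hence $[\zeta]=0$ over $U$, contradicting Theorem \ref{nonvan}.
\end{proof}

\end{document}
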